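# Minimal mutation-infinite quivers without enumeration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson and Mills proved that every minimal mutation-infinite quiver of rank at least 4 has a maximal green sequence and is Louise. Their proof runs through a computer-generated list of these quivers. We give a proof that needs no list and can be checked by hand. Any quiver obtained from one of finite type by adding a vertex has both properties. Every minimal mutation-infinite quiver of rank at least 4 has this form or reduces to it in one step.

## 1. Introduction

A quiver is *minimal mutation-infinite* if it is mutation-infinite and all its proper full subquivers are mutation-finite.

**Theorem A** (Lawson–Mills [LM]). *Every minimal mutation-infinite quiver with at least four vertices has a maximal green sequence and is Louise.*

By [MS] and [Mu], its cluster algebra is then locally acyclic and equal to its upper cluster algebra.

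**Previous work.** The only earlier proof I know is that of [LM]. It is short in print, but it rests on three inputs:

- Lawson's computer classification of these quivers into 47 move-classes [La];
- Mills's determination of the mutation-finite quivers that have a maximal green sequence [Mi];
- two exhaustive searches of Lawson's list, one to exclude bad subquivers and one to isolate 42 quivers that need separate treatment.

The Louise property is then checked separately on representatives.

**What is new.** We remove all three inputs and derive both properties from one structural statement. Call $Q$ *near-Dynkin* if $Q$, or $Q-v$ for some vertex $v$, has finite type. Proposition 3 shows in a few lines that such a quiver has both properties.

A *branch* of $Q$ is a connected proper subquiver of finite type with at least two vertices, only one of which has neighbours outside it. A *page* on an arrow $i\to j$ is a vertex $x$ with simple arrows $j\to x\to i$. The *book* $B_k$ is an arrow with $k$ pairwise non-adjacent pages. Mutation at $i$ turns $B_k$ into a star with $k+1$ leaves.

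**Theorem B.** *Let $Q$ be minimal mutation-infinite with $n\ge4$ vertices. Then one of the following holds.*

1. *$Q$ is near-Dynkin.*
2. *Every proper subquiver of $Q$ is near-Dynkin, and $Q$ has a sink, a source or a branch.*
3. *$Q=B_4$.*

Like the earlier proof, ours uses the classification of mutation-*finite* quivers [FST], whose original proof is computer-assisted. It uses no earlier result on minimal mutation-infinite quivers, not even the bound $n\le10$.

Lemma 1 extends the argument of [LM] for quivers ending in a cycle. Shrinking cycles and tracking $E_6$-subquivers are techniques used by Seven [Se].

## 2. Background

Subquivers are full, $\sim$ denotes mutation equivalence, and $m_{ij}$ is the signed number of arrows $i\to j$. *Mutating in $S$* means mutating at vertices of $S$. This commutes with restriction to any subquiver containing $S$.

A *cycle* is a chordless cycle of the underlying graph. **A multiple arrow counts as a non-oriented cycle of length 2.** If $v$ lies on no cycle, then each component of $Q-v$ contains at most one neighbour of $v$.

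To frame a quiver, add a frozen vertex $i'$ and an arrow $i\to i'$ for each vertex $i$. A vertex is *green* if it receives no arrow from a frozen vertex. A *maximal green sequence* (MGS) mutates at green vertices until none is left.

A quiver $Q$ is *Louise* if it has no arrows, or if some $Q'\sim Q$ has an arrow $i\to j$ on no bi-infinite directed path such that $Q'-i$, $Q'-j$ and $Q'-\{i,j\}$ are Louise. An arrow at a sink or source lies on no such path.

We use the following facts.

**(F1) Finite type** [FZ]. A quiver has finite type if it is mutation-equivalent to a disjoint union of Dynkin trees. Equivalently, no quiver in its class has a multiple arrow. Finite type passes to subquivers and excludes non-oriented cycles.

If $S$ has finite type and $v$ is one more vertex, then *mutating in $S$ can make $v$ a sink of $S+v$*. This is the completeness of the $g$-vector fan; see [Re]. Indeed, each of the finitely many seeds defines a closed cone, consisting of the columns $(m_{sv})_s$ that become non-negative at that seed. Across each facet lies the cone of an adjacent seed, so the cones cover $\mathbb R^S$.

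**(F2) Green sequences.**

- If all arrows between $S$ and $Q-S$ start in $S$, then an MGS of $S$ followed by an MGS of $Q-S$ is an MGS of $Q$ [CL, Thm. 4.5].
- Every quiver visited by an MGS has an MGS [BHIT, Thm. 3].
- In finite type every seed lies on an MGS, because the oriented exchange graph is finite and acyclic with one source and one sink [BDP, 2.12–2.14].

**(F3) Small and acyclic quivers.** A connected acyclic mutation-finite quiver with at least three vertices is Dynkin or extended Dynkin [BR]. A connected mutation-finite quiver with three vertices and a multiple arrow is an oriented triangle with multiplicities $(2,1,1)$ or $(2,2,2)$ [DO].

**(F4) Mutation-finite quivers** [FST, Thm. 6.1]. A connected quiver with at least three vertices is mutation-finite if and only if it belongs to one of three disjoint, mutation-invariant families.

- *Decomposable.* These are the quivers of triangulated surfaces [FoST]. They are built by identifying outlets of distinct blocks in pairs and cancelling opposite arrows. The blocks are:
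  - I, an arrow, with two outlets;
  - II, an oriented triangle, with three outlets;
  - III, an outlet with two equally oriented leaves;
  - IV, an arrow between two outlets, with two pages;
  - V, a block with one outlet and no sink.
- *Type X.* These are the classes of $X_6$ and $X_7$. Here $X_7$ consists of three oriented $(2,1,1)$-triangles sharing the vertex opposite their double arrows, and $X_6$ is obtained by deleting any other vertex. The two classes contain seven quivers [DO]. The only sink in any of them is the leaf of $X_6$.
- *Type E.* These are the classes of $E_k$, $\widetilde E_k$ and $E_k^{(1,1)}$ for $k=6,7,8$.

A connected mutation-finite quiver has type E if and only if it contains an *$E_6$-subquiver*, meaning a subquiver mutation-equivalent to $E_6$ ([FST, Cor. 5.13], [Se, Thm. 1.4]).

## 3. Theorem B implies Theorem A

**Lemma 1.** *Let $S\subset Q$ have finite type. Suppose that all vertices $v\notin S$ adjacent to $S$ have the same column $(m_{sv})_{s\in S}$. If $Q-S$ has an MGS, then so does $Q$.*

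*Proof.* Mutating in $S$ preserves the hypothesis and does not change $Q-S$. By (F1) we can reach a quiver $Q'$ in which all arrows between $S$ and its complement start in $S$.

Now $Q$ is reached from $Q'$ by mutating in $S$. Choose an MGS of the subquiver of $Q'$ on $S$ that passes through the corresponding seed, and follow it by an MGS of $Q-S$. By (F2) this is an MGS of $Q'$. It visits $Q$ up to relabelling, so $Q$ has an MGS. ∎

**Lemma 2.** *Let $K$ be connected of finite type and let $v\in K$. Mutating in $K-v$ can turn $K$ into a tree. If $v$ is a sink, no neighbour of $v$ need be mutated.*

*Proof.* Make $v$ a sink. All cycles of $K$ are oriented, so $v$ lies on none. Hence each component of $K-v$ contains exactly one neighbour of $v$. Apply induction to each component with that neighbour as root. ∎

**Proposition 3.** *A near-Dynkin quiver has an MGS and is Louise.*

*Proof.* We may assume that $Q$ has an arrow. Choose a non-isolated vertex $v$ with $Q-v$ of finite type. Lemma 1 with $S=Q-v$ gives an MGS.

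Next make $v$ a sink and take an arrow $u\to v$. Deleting $u$, $v$ or both leaves a smaller near-Dynkin quiver, so $Q$ is Louise by induction. ∎

*Proof of Theorem A.* Case 1 of Theorem B is Proposition 3.

In case 2, all proper subquivers have both properties. If $Q$ has a sink or source, (F2) and the definition of Louise finish the proof.

Suppose instead that $K$ is a branch attached at $w\in K$. Lemma 1 with $S=K-w$ gives an MGS. By Lemma 2, $Q$ is mutation-equivalent to the near-Dynkin quiver $Q-S$ with a tree attached at $w$. Every subquiver of the result has a leaf or is near-Dynkin, so all of them are Louise by induction.

In case 3, apply Lemma 1 to the arrow carrying the pages. Also, $B_4$ is mutation-equivalent to a star, which is near-Dynkin and hence Louise. ∎

## 4. Double arrows

Let $a$ be a sink of a quiver $P$, joined by simple arrows to its set of neighbours $N$. The *double* $P^a$ is obtained by adding a vertex $b$, a double arrow $a\Rightarrow b$, and an arrow $b\to v$ for each $v\in N$. Then
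$$P^a-b=P,\qquad P^a-a\cong\mu_a(P).$$
Mutations outside $N\cup\{a\}$ commute with doubling; we call them *allowed*. The standard quiver $E_k^{(1,1)}$ is the double of the tree $\widetilde E_k$ at its trivalent vertex.

**Lemma 4.** *Let $X$ be connected, with at least four vertices and a multiple arrow from $a$ to $b$. Suppose that every triple containing $a$ and $b$ is mutation-finite, and that $X-a$ or $X-b$ is mutation-finite. Then $X=(X-b)^a$.*

*Proof.* By (F3) we need only exclude a triangle $a\Rightarrow b\Rightarrow w\Rightarrow a$. Say $X-b$ is mutation-finite; the other case is dual. Take a vertex $u$ adjacent to the triangle. Applying (F3) to $\{a,b,u\}$ and $\{w,a,u\}$ shows first that $u$ is adjacent to $a$, and then that both $u\to a$ and $a\to u$. ∎

**Shrinking.** Let $C$ be a mutation-finite non-oriented cycle of length at least 3, and let $r\in C$. Its arrows are simple by (F3). If some $c\ne r$ is neither a source nor a sink of $C$, mutation at $c$ makes $C-c$ a shorter non-oriented cycle. If there is no such $c$, we create one by mutating at a sink of $C$ other than $r$. Repeating this *shrinks $C$ at $r$*: it produces a double arrow at $r$ without mutating $r$.

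Call a quiver *critical* if it has infinite type but all its proper subquivers have finite type. Critical quivers are connected.

**Lemma 5.** *A mutation-finite critical quiver $R$ has a vertex $r$ such that $R-r$ is connected and mutating in $R-r$ can produce a multiple arrow at $r$. If $R$ is a non-oriented cycle, every $r$ will do.*

*Proof.* Choose $r$ with $R-r$ connected. If $R$ has type E, take $r$ farthest from an $E_6$-subquiver, so that $R-r$ has type E too. Any non-oriented cycle that appears while mutating in $R-r$ contains $r$ and can be shrunk at $r$. Suppose, for a contradiction, that none ever appears.

Make $r$ a sink. It lies on no cycle, so it is a leaf. Lemma 2, rooted at its neighbour, turns $R$ into a tree, which is extended Dynkin by (F3). By our choice, $r$ is an extending vertex. Let $\alpha_j$ be the simple roots of the Dynkin tree $T=R-r$. Then
$$m_{jr}=(\gamma,\alpha_j)\qquad(j\in T)$$
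for a positive root $\gamma$, namely the highest root.

Let $k$ be a sink of $T$. If $r\to k$, then $k$ is a sink of $R$ and lies on no cycle. This forces $r$ to be a leaf and $(\gamma,\alpha_j)\le0$ for all $j$, which is impossible. So $m_{kr}\in\{0,1\}$. Mutation at $k$ therefore preserves the displayed formula, with $\gamma$ replaced by the positive root $s_k\gamma=\gamma-m_{kr}\alpha_k$.

Mutate at sinks of $T$ in rounds, using each vertex once per round. Some $(\gamma,\alpha_k)$ is positive, so the height of $\gamma$ drops in every round. This cannot continue forever. ∎

**Lemma 6.** *Attach to the triangle $a\Rightarrow b\to v\to a$ a path from $v$ to a vertex $c$, possibly with $c=v$. At $c$ attach either two legs of lengths 1 and 2, or three leaves. The result is mutation-infinite.*

*Proof.* Sink and source mutations away from $v$ give the attached tree any orientation we like. Mutating at a vertex of a directed path and deleting it shortens the path, so we may assume $c=v$.

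Let $y$ be the first vertex of a longest leg. Arrange that $v\to y$, and that $x\to v$ for each other leg $x$. Mutate at $v$ and delete it. We obtain $a\to b\to y$ with arrows $x\to a$ and $x\to y$, plus a leaf at $y$ in the first case. This quiver is acyclic and properly contains a cycle, so it is mutation-infinite by (F3). ∎

Call $a$ a *twin* if it is a leaf and its neighbour $v$ carries another leaf $a'$.

**Proposition 7.** *Let $P$ be connected and mutation-finite with $|P|\ge2$, and let $a$ and $N$ be as above.*

*(a) If $P$ is not of type E and $a$ is not a twin, then $P^a$ is decomposable or is $X_7$.*

*(b) Suppose that $a$ is a twin, $|P|\ge5$ and $P^a\ne X_6$. Consider the connected subquivers of $P$ that contain $a,a',v$ and have no multiple arrows. Each one with at most five vertices lies in one, $P_0$, with exactly five. Any such $P_0$ has type $D_5$ or is the star $\widetilde D_4$, and $P_0^a$ is mutation-infinite.*

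*(c) If $P^a$ has type E, then so does $P$.*

*(d) If $P$ has type E, then $P^a$ is mutation-finite if and only if $|N|\ge3$.*

*Proof.* (a) If $P$ has type X, then $a$ is the leaf of $X_6$ and $P^a=X_7$. Otherwise decompose $P$ into blocks.

Suppose first that $a$ has no outgoing arrow in any block. As $a$ is not a twin, it is an outlet of one or two blocks of type I or III. Adding $b$ turns these into blocks of type II or IV. If there is only one, add a further block $a\to b$. This decomposes $P^a$.

Otherwise an arrow $a\to a'$ of a block $H$ is cancelled by an arrow of a block $H'$. Both blocks have type I, II or IV. If $H'$ is not of type I, it has its own arrow out of $a$, which $H$ must cancel. Then $H$ and $H'$ are opposite triangles and $a$ is isolated. So $H'$ has type I.

If $H$ has type I then $a$ is isolated, and if $H$ has type II then $a$ is a twin. So $H$ has type IV and $P$ is a 4-cycle. Decompose it into four arrows and use the first case.

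(b) All arrows at $v$ are simple by (F3), so we can always add a fourth vertex $x$. A further adjacent vertex $y$ is unusable only if it is joined to $x$ by a double arrow. In that case Lemma 4 shows that any sixth vertex adjacent to these five can be used instead. If there is no sixth vertex, then $P^a=X_6$.

In $P_0$, the two vertices other than $a,a',v$ form two leaves at $v$, a leg of length 2, or an oriented triangle with $v$. An allowed mutation turns the triangle into a leg. Now apply Lemma 6.

(c) This follows from (a) and (b), since $|P^a|\ge6$.

(d) We first show that, *after allowed mutations, $P$ contains a tree $T$ that contains both $a$ and an $E_6$-subquiver.* Among all allowed mutations of $P$, choose an $E_6$-subquiver $S$ as close to $a$ as possible. If $a\in S$, use Lemma 2.

Otherwise let $z$ be the last vertex before $S$ on a shortest path from $a$. Either $z=a$ or mutations in $S$ are allowed, so we may assume that $z$ is a sink of $S+z$. Suppose that $z$ lies on a cycle of $S+z$, and shrink that cycle at a vertex $r\ne z$. This turns the type E quiver $S+z$ into a double of a quiver equivalent to $S+z-r$. By (c), $S+z-r$ is an $E_6$-subquiver closer to $a$, a contradiction. So $z$ has just one neighbour in $S$. Apply Lemma 2 there and add the path to obtain $T$.

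By (F3), a mutation-finite tree of type E has exactly one vertex of degree greater than 2. That vertex has three legs, of lengths at least $1,2,2$. If $|N|\le2$, then $a$ lies on a leg of $T$. So $T^a$ contains a quiver from Lemma 6, and $P^a$ is mutation-infinite.

Now let $|N|\ge3$. Suppose that $a$ lies on a cycle $C$. Pick $w\in N\setminus C$ and shrink $C$ at $a$. No vertex receives an arrow from $a$ at the moment it is mutated, so the arrow $w\to a$ survives. We end with a double arrow into $a$ together with $w\to a$, contrary to (F3).

Hence each component of $P-a$ contains exactly one vertex of $N$. So $T\cup N$ is a tree of type E with trivalent vertex $a$. Therefore $P-a$ has three components, and at least two of them have more than one vertex.

If a component had infinite type, mutating in it would create a double arrow. Take that arrow, a shortest path from it to $a$, and legs of lengths 1 and 2 in the other two components. This is a quiver from Lemma 6, which is impossible.

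So all three components have finite type. By Lemma 2, allowed mutations make $P$ a tree $E_k$ or $\widetilde E_k$ with trivalent vertex $a$. After reorienting the legs, $P^a$ is a subquiver of $E_k^{(1,1)}$, so it is mutation-finite. ∎

## 5. Proof of Theorem B

The quiver $Q$ is connected. Assume that no $Q-v$ has finite type. Proposition 7(a) and (d) give:

> $(\ast)$ If $Q\sim P^a$ with $P$ mutation-finite, then $|N|\le2$, and either $P$ has type E or $a$ is a twin.

Call a critical subquiver $R$ *small* if $|R|\le n-2$. In that case $R+w$ is mutation-finite for every $w$. By Lemmas 5 and 4, mutating in $R-r$ turns $Q$ into a double $P^a$ with $a,b\in R$ and $P\sim Q-r$. So $(\ast)$ applies.

**Claim 1.** *A small critical subquiver $R$ is a non-oriented cycle.*

*Proof.* We may assume $|R|\ge3$. The mutations above turn $R$ into $T^a$, where $T$ is connected of finite type and $a$ has at most two neighbours. By Lemma 2 and Proposition 7(d), we may take $T$ to be a tree of type $A$ or $D$. By Proposition 7(b), $a$ is not a twin unless $|T|\le4$.

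Thus $T^a$ consists of a double arrow with at most two tails, at most one of which ends in a block III. This is the quiver of a triangulated annulus with at most one puncture. Hence $R$ comes from an ideal triangulation of the same surface [FoST].

The dual graph of this triangulation contains a simple closed curve going around the annulus. The arcs it crosses form a cycle in $R$. If that cycle were oriented, the curve would turn the same way in every triangle and so would circle a puncture. So the cycle is non-oriented, and it equals $R$ because $R$ is critical. ∎

**Claim 2.** *If $C$ is a small non-oriented cycle and $c\in C$, then $Q-c$ is critical and is not a cycle.*

*Proof.* Shrink $C$ at $c$ to obtain $P^a$ with $P\sim Q-c$. Every proper subquiver of $P^a$ that contains the vertices of $C$ is mutation-finite.

Suppose that $a$ is a twin. Then $|P|\ge5$, since $P$ has infinite type. The subquiver $Y$ of $P$ on $(C-b)\cup\{v,a'\}$ is connected and has no multiple arrows.

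If $|Y|\ge5$, then $Y^a$ is mutation-infinite by Proposition 7(b), so $Y=P$. As $C$ is small, this forces $v\notin C$. But then $C=\{a,b\}$ and $|Y|=3$, a contradiction. So $Y$ lies in some $P_0$ as in Proposition 7(b). Hence $P=P_0=\widetilde D_4$.

By $(\ast)$, then, $Q-c$ has type E or is equivalent to $\widetilde D_4$. In these classes every double arrow has at least three neighbours. For type E this is Proposition 7(c) and (d). For $\widetilde D_4$ the exchange matrix has rank 2, so a vertex not adjacent to the double arrow would be isolated.

A proper critical subquiver of $Q-c$ would be small. Mutating in it would give a double arrow with at most two neighbours, by $(\ast)$. So $Q-c$ is critical. It is not a cycle, because cycles are decomposable and the exchange matrix of a 5-cycle has rank 4. ∎

### Case 1: $Q$ contains a non-oriented cycle

Let $C$ be a shortest one. We show that alternative 2 holds.

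Suppose first that $C$ is not small. By Claim 1 there is no small critical subquiver. So every subquiver on $n-1$ vertices is critical, and $C=Q-v$ for some $v$. If $n=4$, every triple is a non-oriented triangle, so $Q$ is acyclic and we are done.

If $n\ge5$ and $Q-c$ is a cycle for some $c\in C$, then $v$ is adjacent to both neighbours of $c$ on $C$, and otherwise at most to $c$. Deleting one of those neighbours leaves a quiver of type $A$ or $D$, a contradiction.

In view of Claim 2, we may therefore assume in all cases that *$Q-c$ is critical and is not a cycle, for every $c\in C$.* It follows that:

- $C$ is the only non-oriented cycle of $Q$;
- $Q-C$ has finite type;
- every proper subquiver of $Q$ is near-Dynkin.

Assume that $Q$ has no branch. We must find a sink or a source. Note that a component of $Q-C$ containing only one neighbour of $C$ is now a single vertex.

If $|C|=2$, then $Q=P^a$, and the sink $a$ lies on no cycle of $P$. So $P$ is a star with centre $a$ and $|N|\le2$. This has finite type, a contradiction. Hence $|C|\ge3$.

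*Every neighbour $w$ of $C$ is a page on an arrow of $C$ and has no other neighbour on $C$.* First, $w$ has at least two neighbours on $C$. This follows from (F3) if $C$ is small, and from the connectedness of each $Q-c$ otherwise.

All cycles through $w$ are oriented. So if the assertion fails, the arrows between $w$ and $C$ run exactly from each sink of $C$ to $w$ and from $w$ to each source. Moreover $C$ has $p\ge2$ arrows in one direction and $q\ge2$ in the other.

Each shrinking step preserves this description of the arrows at $w$, so $w$ is a neighbour of the final double arrow. Also, $C$ comes from an annulus with $p$ and $q$ marked points on its boundary components. Since $p,q\ge2$, the two triangles producing the double arrow have arcs as their third sides. These give two more neighbours, contradicting $(\ast)$.

*No two pages are joined by a path in $Q-C$.* Take a shortest such path, with ends $w$ and $w'$. If both are pages on $i\to j$, the path and $i$ form a cycle in which $i$ is a sink. Otherwise removing their two arrows cuts $C$ into two paths, each of which forms a cycle with the chosen path. In one of these cycles $w$ is a source or a sink. Either way we obtain a second non-oriented cycle.

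So $Q$ consists of $C$ and pairwise non-adjacent pages. If each arrow had at most two pages, $Q$ would decompose into blocks I, II and IV. Hence $Q$ contains $B_3\sim\widetilde D_4$.

This book misses some $c\in C$, so it equals the critical quiver $Q-c$. Thus $C$ is a triangle. If $c$ were neither a source nor a sink, mutation at $c$ would give a double with $|N|=4$, contradicting $(\ast)$. So alternative 2 holds.

### Case 2: all cycles of $Q$ are oriented

By Claim 1 every $Q-v$ is critical. Thus $Q$ is 2-connected and is not a cycle. Also $n\ge5$, since every triple has finite type. We show that $Q=B_4$.

We use two results on quivers whose cycles are all oriented.

- There is a symmetric matrix $A$ with $A_{ii}=2$ and $|A_{ij}|=|m_{ij}|$ for $i\ne j$, such that each cycle has an odd number of edges with $A_{ij}>0$. A subquiver $S$ has finite type exactly when $A_S$ is positive definite [BGZ].
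- Since $Q$ is 2-connected and is not a cycle, it has a cycle $Z$ with an edge $yz$ such that all vertices of $Z$ other than $y,z$ have degree 2 in $Q$ (Gurvich and Speyer; see [Sp, Thm. 1]).

*Step 1: each $A_{Q-v}$ is singular.* This is Ovsienko's argument. Write $A'=A_{Q-v}$ and $f(x)=\frac12x^TA'x$. Choose a non-zero integer vector $x$ with $f(x)\le0$ and $\sum|x_i|$ minimal. By criticality no $x_i$ vanishes, and after changing signs of basis vectors all are positive.

Minimality gives $f(x-e_i)\ge1$, that is, $(A'x)_i\le f(x)$. Hence
$$2f(x)=\sum_i x_i(A'x)_i\le 3f(x).$$
So $f(x)=0$, and then $A'x=0$.

*Step 2: $A$ is not positive semidefinite of corank 2.* Otherwise $L=\mathbb Z^n/\ker A$ is an irreducible root lattice of rank $n-2$. Any $n-2$ of the roots $e_i$ span a root sublattice of finite index.

By the Borel–de Siebenthal description of root subsystems [BS], that index is prime to $p$, where $p=3$ for types $A$ and $D$, $p=5$ for $E_6$ and $E_7$, and $p=7$ for $E_8$. So any $n-2$ of the $e_i$ are independent in $L/pL$.

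The kernel of $\mathbb F_p^n\to L/pL$ is a plane, which has only $p+1<n$ lines. So two coordinates vanish on a common line. This gives a relation among $n-2$ of the $e_i$, a contradiction.

*Step 3: $y$ and $z$ have the same neighbours in $U=Q-Z$.* Let $|Z|=\ell+1$. Change signs so that $A_{yz}=1$ and the other edges of $Z$ have entry $-1$. Let $u_y,u_z\in\mathbb R^U$ be the restrictions of columns $y$ and $z$ of $A$. Give $\mathbb R^U$ the positive definite inner product $A_U^{-1}$, and put $g=\langle u_y,u_z\rangle$.

The inverse Cartan matrix of a path with $k$ vertices has corner entries $k/(k+1)$ on the diagonal and $1/(k+1)$ off it. So the Schur complement of $A$ on $\{y,z\}$ is
$$\begin{pmatrix}1+\frac1\ell-|u_y|^2&1-\frac1\ell-g\\[2pt] 1-\frac1\ell-g&1+\frac1\ell-|u_z|^2\end{pmatrix}.$$
Its diagonal vanishes, by Step 1 for $Q-z$ and $Q-y$. Step 2 then gives $g\ne1-\frac1\ell$.

Let $x\ne z$ be the other neighbour of $y$ on $Z$. The Schur complement of $A_{Q-x}$ on $\{y,z\}$ is
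$$\begin{pmatrix}\frac{\ell-1}{\ell}&1-g\\[2pt] 1-g&\frac1{\ell(\ell-1)}\end{pmatrix}.$$
It is singular, so $g=1\pm\frac1\ell$. Therefore $g=1+\frac1\ell=|u_y|^2=|u_z|^2$, which gives $u_y=u_z$.

*Conclusion.* Every neighbour of $Z$ is thus a page on the arrow between $y$ and $z$. As in Case 1, no two pages are joined by a path in $U$. By 2-connectedness, $U$ consists of pairwise non-adjacent pages.

Repeat the argument with $Z$ replaced by the triangle of one of these pages. It shows that $Q$ is a book. The star $Q-y$ is critical, so it has four leaves, and $Q=B_4$.

This proves Theorem B, and with it Theorem A. ∎
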